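\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Scattering for the nonlinear Helmholtz equation]{A short proof of the existence of scattering solutions for the nonlinear Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ev\'equoz and Weth constructed scattering solutions of $-\Delta u-k^2u=f(x,u)$ in $\R^N$, $N\ge3$, for incident waves of arbitrary size. We give short proofs of their three main theorems. The principal simplification concerns the defocusing nonlinearity $Q(x)|u|^{p-2}u$ with compactly supported $Q\le0$. We derive the a priori bound from the fact that the real part of the localized Helmholtz resolvent has only finitely many negative eigenvalues. The same argument removes the restrictions on the diameter of $\supp Q$ and on the exponent $p>2$.
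\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge3$ and $k>0$. A time-harmonic wave $e^{-ikt}u(x)$ in a medium with a localized nonlinear response is described by the nonlinear Helmholtz equation
\[
-\Delta u-k^2u=f(x,u)\qquad\text{in }\R^N.
\]
In scattering theory one prescribes an incident wave $\phi$, with $\Delta\phi+k^2\phi=0$, and asks that $v=u-\phi$ be outgoing. In its classical form, this is Sommerfeld's condition
\begin{equation}\label{som}
\partial_rv-ikv=o\bigl(r^{\frac{1-N}2}\bigr)\qquad\text{as }r=|x|\to\infty.
\end{equation}
The problem is formulated as the integral equation
\begin{equation}\label{int}
u=\cR_k(N_f(u))+\phi\qquad\text{in }L^\infty(\R^N),
\end{equation}
where $N_f(u)(x)=f(x,u(x))$, $\cR_kh=\Phi_k*h$, and
\[
\Phi_k(x)=\frac i4\Bigl(\frac k{2\pi|x|}\Bigr)^{\frac{N-2}2}H^{(1)}_{\frac{N-2}2}(k|x|)
\]
is the outgoing fundamental solution of $-\Delta-k^2$.

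Small incident waves can be handled by perturbation arguments, see \cite{G,J} and, more recently, \cite{GKM,ELLPT}. Large incident waves were treated by Chen, Ev\'equoz and Weth \cite{CEW} with topological methods. The purpose of this note is to simplify the proofs of their main results, Theorems 1.2, 1.5 and 1.6 of \cite{CEW}. These are contained, in that order, in the three theorems below.

We put $\jap x=(1+|x|^2)^{1/2}$ and denote by $L^\infty_\alpha$ the space of functions $h:\R^N\to\C$ with $\|h\|_{L^\infty_\alpha}:=\|\jap\cdot^\alpha h\|_\infty<\infty$. Throughout, $\alpha>\frac{N+1}2$. The nonlinearities $f:\R^N\times\C\to\C$ are measurable in $x$, continuous in $u$, and satisfy
\begin{equation}\label{f0}
m_f(M):=\sup_{x\in\R^N,\ |u|\le M}\jap x^\alpha|f(x,u)|<\infty\qquad\text{for every }M>0.
\end{equation}
We begin with nonlinearities of at most linear growth.

\begin{theorem}\label{thm1}
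Let $f$ satisfy \eqref{f0} and one of the following conditions.
\begin{itemize}
\item[$(f_1)$] $f(x,u)=a(x)u+b(x,u)$, where $a\in L^\infty_\alpha$ is real-valued and $m_b(M)=o(M)$ as $M\to\infty$.
\item[$(f_2)$] $|f(x,u)|\le q(x)|u|+q_0(x)$, where $q,q_0\in L^\infty_\alpha$ are nonnegative and $\||\Phi_k|*q\|_\infty<1$.
\end{itemize}
Then \eqref{int} is solvable for every $\phi\in L^\infty(\R^N)$.
\end{theorem}

In \cite{CEW}, condition $(f_2)$ is stated with $\kappa_\alpha\|q\|_{L^\infty_\alpha}<1$, where $\kappa_\alpha$ is the norm of $h\mapsto|\Phi_k|*h$ from $L^\infty_\alpha$ to a space $L^\infty_\tau$ with $\tau>0$. This implies our condition.

The other two results concern the equation
\begin{equation}\label{par}
u=\cR_k(Q|u|^{p-2}u)+\lambda\phi.
\end{equation}
We write $\cS_\phi$ for the set of its solutions $(\lambda,u)\in[0,\infty)\times L^\infty(\R^N)$, and $\cC_\phi$ for the connected component of $(0,0)$ in $\cS_\phi$.

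\begin{theorem}\label{thm2}
Let $p>2$, let $Q\in L^\infty_\alpha$ be real-valued, and let $\phi\in L^\infty(\R^N)$. Then $\cC_\phi$ is unbounded, and $(0,0)$ is its only point with $\lambda=0$.
\end{theorem}

In the defocusing case, the branch reaches every amplitude.

\begin{theorem}\label{thm3}
Let $p>2$, let $Q\in L^\infty(\R^N)$ be nonpositive with compact support, and let $\phi\in L^\infty(\R^N)$. Then for every $\lambda>0$ there is $u$ with $(\lambda,u)\in\cC_\phi$. In particular, \eqref{par} is solvable for $\lambda=1$.
\end{theorem}

In \cite{CEW}, the last two theorems are proved for $p<\frac{2N}{N-2}$. Theorem~\ref{thm3} is proved there under the further assumption that $k\operatorname{diam}(\supp Q)$ does not exceed the first positive zero of the Bessel function $Y_{(N-2)/2}$, which is $\frac\pi2$ for $N=3$. To our knowledge, the result without this assumption is new.

Let us compare the proofs. The main work in \cite{CEW} is the a priori bound behind Theorem~\ref{thm3}. There, the diameter assumption is used to show that the real part of $\cR_k$ is a nonnegative operator on $\supp Q$; the same assumption reappears for this reason in \cite{MSY}. Nonnegativity is deduced from a sign criterion for radial Fourier transforms, which rests on a Sturm comparison between consecutive arches of Bessel functions. The resulting integral bound is then improved to a uniform one by an iteration of $W^{2,q}$ estimates.

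Our observation is that nonnegativity is not needed. For every compactly supported $Q$, Parseval's identity shows that the real part $A$ of the localized resolvent has only finitely many negative eigenvalues, so that $-(Ag,g)\le c\|Ag\|^2$. By the equation, the right-hand side is of lower order than the nonlinear term, up to a contribution controlled by the imaginary part of the resolvent. This gives the integral bound. One application of the mean value inequality then replaces the iteration.

Inequalities of the form $-(Ag,g)\le c\|Ag\|^2$ are classical for Hammerstein equations under the name of quasi-positivity, see \cite{Kr,Mi}. Positivity up to finitely many dimensions is also familiar from monotonicity methods for the Helmholtz equation \cite{HPS}. Truncating the kernel and passing to Fourier series is a device of Vainikko \cite{V}.

From \cite{CEW} we keep the topological framework, the choice of test function, and the reduction of Theorems~\ref{thm1} and~\ref{thm2} to a Liouville theorem. In \cite{CEW} the Liouville theorem relies on $L^p$ resolvent estimates \cite{G}, a theorem of Alsholm and Schmidt \cite{AlS}, and the unique continuation theorem of Jerison and Kenig \cite{JK}. We obtain it from one differential identity, by a version of Kato's method \cite{Ka} (see also \cite[Theorem XIII.58]{RS}). No result of \cite{CEW} is used. Besides textbook facts, we quote only the Leray--Schauder continuation theorem.

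Section~\ref{s2} contains the elementary properties of $\cR_k$, and Section~\ref{s3} the Liouville theorem. The a priori bound is proved in Section~\ref{s4}, which is independent of Section~\ref{s3}. The three theorems are deduced in Section~\ref{s5}.

\section{Estimates for the resolvent}\label{s2}

We use the following standard properties of $\Phi_k$, see \cite[Chapter 9]{AS}:
\begin{gather}
|\Phi_k(z)|+|\nabla\Phi_k(z)|\le CK(z),\qquad K(z):=|z|^{1-N}+|z|^{\frac{1-N}2},\label{phi1}\\
\nabla\Phi_k(z)-ik\Phi_k(z)\tfrac z{|z|}=o\bigl(|z|^{\frac{1-N}2}\bigr)\qquad\text{as }|z|\to\infty,\label{phi2}\\
\Im\Phi_k(z)=c_{N,k}\int_{S^{N-1}}e^{ikz\cdot\omega}\,d\sigma(\omega),\qquad c_{N,k}>0.\label{phi3}
\end{gather}

\begin{lemma}\label{res}
Let $\beta>\frac{N+1}2$ and $h\in L^\infty_\beta$. Then $v=\cR_kh$ belongs to $C^1\cap W^{2,2}_\loc$ and solves $-\Delta v-k^2v=h$. Moreover:
\begin{itemize}
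\item[(i)] If $\beta<N$, then $|v|+|\nabla v|\le C\,K*|h|\le C'\|h\|_{L^\infty_\beta}\jap x^{\frac{N+1}2-\beta}$.
\item[(ii)] If $\beta>N$, then $v$ satisfies \eqref{som}.
\end{itemize}
\end{lemma}

\begin{proof}
If $|y|\ge|x|/2$, then $\jap x+|x-y|\le5\jap y$. Hence, by scaling,
\begin{equation}\label{far}
\int_{|y|\ge|x|/2}K(x-y)\jap y^{-\beta}\,dy\le C\int_{\R^N}\frac{K(z)\,dz}{(\jap x+|z|)^\beta}\le C\jap x^{\frac{N+1}2-\beta}.
\end{equation}
If $|y|<|x|/2$, then $K(x-y)\le CK(x)$. For $\beta<N$, this region therefore contributes at most $CK(x)|x|^N\jap x^{-\beta}\le C\jap x^{\frac{N+1}2-\beta}$. Thus the convolutions of $h$ with $\Phi_k$ and $\nabla\Phi_k$ converge absolutely, and (i) holds. The first assertion follows from the usual local regularity of volume potentials.

Let $\beta>N$, so that $h\in L^1$. By \eqref{far}, the region $|y|\ge|x|/2$ contributes $o(|x|^{\frac{1-N}2})$ to $\partial_rv-ikv$. For $|x|\ge1$ and $|y|<|x|/2$, the kernel $|x|^{\frac{N-1}2}(\partial_r-ik)\Phi_k(x-y)$ is bounded. By \eqref{phi2}, it tends to zero as $|x|\to\infty$ for each fixed $y$. So (ii) follows by dominated convergence.
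\end{proof}

We call a map \emph{compact} if it is continuous and sends bounded sets to relatively compact sets.

\begin{lemma}\label{comp}
If $f$ satisfies \eqref{f0}, then $\cR_kN_f:L^\infty(\R^N)\to L^\infty(\R^N)$ is compact.
\end{lemma}

\begin{proof}
We may assume $\alpha<N$. By Lemma~\ref{res}(i), the image of a bounded set is uniformly Lipschitz and decays uniformly at infinity. It is relatively compact by the Arzel\`a--Ascoli theorem. If $u_n\to u$ in $L^\infty$, then $\cR_kN_f(u_n)\to\cR_kN_f(u)$ pointwise by dominated convergence, and hence uniformly by relative compactness.
\end{proof}

\section{Nonexistence of purely outgoing waves}\label{s3}

The following lemma is a form of Kato's theorem \cite{Ka}. The proof works down to the origin, so that no separate unique continuation argument is required.

\begin{lemma}\label{kato}
Let $|V(x)|\le b\jap x^{-2}$ with $b>0$, and let $u\in C^1\cap W^{2,2}_\loc$ solve $-\Delta u-k^2u=Vu$ in $\R^N$. If
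\begin{equation}\label{van}
\int_{|x|=r}\bigl(|\partial_ru|^2+k^2|u|^2\bigr)\,d\sigma\to0\qquad\text{as }r\to\infty,
\end{equation}
then $u\equiv0$.
\end{lemma}

\begin{proof}
Norms and scalar products refer to $L^2(S^{N-1})$, and primes denote derivatives in $r$. Put
\[
w(r)=r^{\frac{N-1}2}u(r\,\cdot),\qquad L=-\Delta_{S^{N-1}}+\tfrac{(N-1)(N-3)}4\ge0.
\]
For an integer $m\ge0$, the function $w_m=r^mw$ solves
\[
r^2w_m''-2mr\,w_m'+\bigl(k^2r^2+m(m+1)-L\bigr)w_m=-r^2Vw_m.
\]
Since $u\in W^{2,2}_\loc$, the function
\[
E_m(r)=r^2\|w_m'\|^2+\bigl(k^2r^2+m(m+1)\bigr)\|w_m\|^2-(Lw_m,w_m)
\]
is locally absolutely continuous, and the equation gives
\begin{equation}\label{id}
E_m'=(4m+2)r\|w_m'\|^2+2k^2r\|w_m\|^2-2r^2\Re(Vw_m,w_m').
\end{equation}

First take $m=0$. Let $F=r^{-2}E_0$ and $e=\|w'\|^2+k^2\|w\|^2$. Then $F\le e$, and $e\to0$ by \eqref{van}. Since $r^2|V|\le b$, identity \eqref{id} yields
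\[
(r^2F)'\ge\bigl(2r-\tfrac bk\bigr)e\ge\bigl(2r-\tfrac bk\bigr)F\qquad\text{for }r\ge r_0:=\tfrac b{2k}.
\]
So $\exp(-\frac b{kr})F$ is nondecreasing on $[r_0,\infty)$. Its limit is at most zero, and therefore $E_0\le0$ on $[r_0,\infty)$.

Now fix $m\ge1$ with $4m+2\ge b^2/k^2$. Since $r|V|\le b$, identity \eqref{id} and Young's inequality give $E_m'\ge k^2r\|w_m\|^2$ on $(0,\infty)$. Also $E_m(r)\to0$ as $r\to0$, because $u\in C^1$. Hence
\[
E_m(r)\ge k^2H(r),\qquad\text{where }H(r):=\int_0^rs^{2m+1}\|w(s)\|^2\,ds.
\]
On the other hand, inserting $w_m'=r^m(w'+\frac mrw)$ in the definition of $E_m$ gives
\[
E_m=r^{2m}E_0+m\bigl(r^{2m+1}\|w\|^2\bigr)'=r^{2m}E_0+mH''.
\]
Thus $H''\ge\kappa^2H$ on $[r_0,\infty)$ with $\kappa=k/\sqrt m$. This means that the nonnegative function $\exp(-\kappa r)(H'+\kappa H)$ is nondecreasing there. It tends to zero, since $\|w\|$ is bounded. So $H$ vanishes on $[r_0,\infty)$, and $u\equiv0$.
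\end{proof}

We deduce the Liouville theorem along the lines of \cite[Section 4]{CEW}.

\begin{proposition}\label{liou}
Let $V\in L^\infty_\alpha$ be real-valued. If $u\in L^\infty(\R^N)$ and $u=\cR_k(Vu)$, then $u\equiv0$.
\end{proposition}

\begin{proof}
We have $Vu\in L^\infty_\alpha$. If $Vu\in L^\infty_\beta$ with $\frac{N+1}2<\beta<N$, then $Vu\in L^\infty_{\beta+\varepsilon}$ by Lemma~\ref{res}(i), where $\varepsilon=\alpha-\frac{N+1}2>0$. It follows that $Vu\in L^\infty_\beta$ for some $\beta>N$, so $u$ satisfies \eqref{som}. As $V$ is real, Green's formula gives $\Im\int_{|x|=r}\bar u\,\partial_ru\,d\sigma=0$. Consequently
\[
\int_{|x|=r}\bigl(|\partial_ru|^2+k^2|u|^2\bigr)\,d\sigma=\int_{|x|=r}|\partial_ru-iku|^2\,d\sigma\to0.
\]
Since $\alpha>2$, Lemma~\ref{kato} applies.
\end{proof}

\section{A priori bounds in the defocusing case}\label{s4}

Let $p$ and $Q$ be as in Theorem~\ref{thm3}, and consider the finite measure $d\mu=|Q|\,dx$. In this section, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the scalar product and norm of $L^2(\mu)$. Define
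\[
Ag=(\Re\Phi_k)*(|Q|g),\qquad Bg=(\Im\Phi_k)*(|Q|g).
\]
The kernels are real, even and locally integrable, and $Q$ is bounded with compact support. So $A$ and $B$ are bounded self-adjoint operators on $L^2(\mu)$.

\begin{lemma}\label{key}
There is $c>0$ such that
\[
-(Ag,g)\le c\|Ag\|^2\quad\text{and}\quad\|Bg\|^2\le c\,(Bg,g)\qquad\text{for all }g\in L^2(\mu).
\]
\end{lemma}

\begin{proof}
Let $h=|Q|g$ and $\widehat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$. By \eqref{phi3},
\[
(Bg,g)=c_{N,k}\int_{S^{N-1}}|\widehat h(k\omega)|^2\,d\sigma(\omega)\ge0.
\]
Hence $B^2\le\|B\|B$, which is the second inequality.

Choose $\rho$ with $\supp Q\subset\{|x|<\rho\}$, and a real, even $\chi\in C_c^\infty(\{|x|<3\rho\})$ which equals $1$ for $|x|\le2\rho$. The function $\Gamma=\chi\Re\Phi_k$ satisfies $(-\Delta-k^2)\Gamma=\delta_0+\eta$ with $\eta\in C_c^\infty(\R^N)$. Its Fourier transform is real, and
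\[
(|\xi|^2-k^2)\,\widehat\Gamma(\xi)=1+\widehat\eta(\xi)\to1\qquad\text{as }|\xi|\to\infty.
\]
Thus $\widehat\Gamma(\xi)>0$ for large $|\xi|$. Both $h$ and $\Gamma*h$ are supported in the cube $(-4\rho,4\rho)^N$, and Parseval's identity for Fourier series on this cube gives
\[
(Ag,g)=\int_{\R^N}(\Gamma*h)\,\bar h\,dx=(8\rho)^{-N}\sum_{\xi\in\frac\pi{4\rho}\Z^N}\widehat\Gamma(\xi)\,|\widehat h(\xi)|^2.
\]
Only finitely many of the coefficients $\widehat\Gamma(\xi)$ are negative, so $(Ag,g)\ge0$ on a subspace of finite codimension. The spectral subspace of $A$ for $(-\infty,0)$ meets this subspace only in $0$, and is therefore finite-dimensional. Hence the spectrum of $A$ misses some interval $(-1/c,0)$, that is, $A+cA^2\ge0$.
\end{proof}

\begin{proposition}\label{apriori}
There is $C=C(N,k,p,Q)$ such that, for every $\phi\in L^\infty(\R^N)$, every solution $u\in L^\infty(\R^N)$ of $u=\cR_k(Q|u|^{p-2}u)+\phi$ satisfies
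\[
\|u\|_\infty\le C(1+\|\phi\|_\infty)^{p-1}.
\]
\end{proposition}

\begin{proof}
Put $M=1+\|\phi\|_\infty$, $g=|u|^{p-2}u$ and $t=\|u\|_{L^p(\mu)}$.

\emph{Step 1: an integral bound.} Since $Q\le0$, the equation gives $u+Ag+iBg=\phi$ in $L^2(\mu)$. Testing with $g$, we find
\[
t^p+(Ag,g)+i(Bg,g)=(\phi,g),\qquad\text{where }|(\phi,g)|\le CMt^{p-1}.
\]
The imaginary part and Lemma~\ref{key} yield $\|Bg\|^2\le CMt^{p-1}$. The real part and Lemma~\ref{key} then yield
\[
t^p\le CMt^{p-1}+c\,\|\phi-u-iBg\|^2\le C\bigl(Mt^{p-1}+M^2+t^2\bigr).
\]
As $p>2$ and $M\ge1$, Young's inequality gives $t\le CM$. In particular, $h:=Qg$ satisfies $\|h\|_{L^1(\R^N)}\le CM^{p-1}$.

\emph{Step 2: the uniform bound.} Let $v=u-\phi=\cR_kh$ and $s=\|v\|_\infty$. Since $Q\le0$,
\[
\Re(\bar vh)\le|Q||u|^{p-1}(M-|u|)\le\|Q\|_\infty M^p.
\]
Using $-\Delta v=k^2v+h$, we obtain
\[
-\Delta|v|^2\le2\Re\bigl(\bar v(k^2v+h)\bigr)\le2D,\qquad D:=k^2s^2+\|Q\|_\infty M^p.
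\]
So $|v|^2+\frac DN|x-x_0|^2$ is subharmonic for every $x_0\in\R^N$. Let $U$ be the ball of radius $1/k$ about $x_0$. By \eqref{phi1} and Fubini's theorem, $\int_U|v|\,dx\le C\|h\|_{L^1(\R^N)}$ with $C$ independent of $x_0$. The mean value inequality now gives
\[
|v(x_0)|^2\le\frac s{|U|}\int_U|v|\,dx+\frac D{Nk^2}\le CsM^{p-1}+\frac{s^2}N+CM^p.
\]
Taking the supremum over $x_0$, we conclude that $s\le C(M^{p-1}+M^{p/2})\le CM^{p-1}$. The claim follows, since $\|u\|_\infty\le s+M$.
\end{proof}

\section{Proofs of the main theorems}\label{s5}

We write $X=L^\infty(\R^N)$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
In case $(f_2)$, put $a=0$ and $b=f$. In both cases, the linear operator $Tu=\cR_k(au)$ is compact on $X$ by Lemma~\ref{comp}, and $I-T$ is injective by Proposition~\ref{liou}. By the Fredholm alternative, $I-T$ has a bounded inverse. So \eqref{int} is the fixed point equation of the compact map
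\[
\cA(u)=(I-T)^{-1}\bigl(\cR_kN_b(u)+\phi\bigr).
\]
For $\|u\|_\infty\le M$, we have $\|\cA(u)\|_\infty\le C+Cm_b(M)$ in case $(f_1)$, and $\|\cA(u)\|_\infty\le C+M\||\Phi_k|*q\|_\infty$ in case $(f_2)$. Hence $\cA$ maps a large closed ball into itself, and Schauder's theorem provides a fixed point.
\end{proof}

For the remaining proofs we quote the Leray--Schauder continuation theorem in its basic form, see \cite[Theorem 3.2]{Ra}.

\begin{theorem}\label{LS}
Let $Y$ be a real Banach space, and let $G:\R\times Y\to Y$ be compact with $G(0,\cdot)\equiv0$. Then the connected component of $(0,0)$ in $\{(t,u)\in[0,\infty)\times Y:u=G(t,u)\}$ is unbounded.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{comp}, Theorem~\ref{LS} applies on $X$ to
\[
G(t,u)=\min\{t,1\}\,\cR_k(Q|u|^{p-2}u)+(t-1)_+\,\phi.
\]
If $0\le t\le1$ and $u=G(t,u)$, then $u=0$ by Proposition~\ref{liou} with $V=tQ|u|^{p-2}$. In particular, $(0,0)$ is the only point of $\cS_\phi$ with $\lambda=0$. It also follows that $(t,u)\mapsto((t-1)_+,u)$ maps the component given by Theorem~\ref{LS} into $\cS_\phi$. The image is connected, unbounded and contains $(0,0)$. Hence $\cC_\phi$ is unbounded.
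\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The projection of $\cC_\phi$ to the $\lambda$-axis is an interval containing $0$. If it were bounded, then $\cC_\phi$ would be bounded by Proposition~\ref{apriori}, applied with $\lambda\phi$ in place of $\phi$. This contradicts Theorem~\ref{thm2}. So the projection is $[0,\infty)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards, Washington, 1964.

\bibitem{AlS} P. Alsholm and G. Schmidt, \emph{Spectral and scattering theory for Schr\"odinger operators}, Arch. Rational Mech. Anal. \textbf{40} (1971), 281--311.

\bibitem{CEW} H. Chen, G. Ev\'equoz and T. Weth, \emph{Complex solutions and stationary scattering for the nonlinear Helmholtz equation}, arXiv:1911.09557.

\bibitem{ELLPT} K. El Maddah, M. Lassas, T. Liimatainen, V. Pohjola and T. Tyni, \emph{Reconstruction for an inverse scattering problem with a Kerr type nonlinearity}, arXiv:2606.13337.

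\bibitem{GKM} R. Griesmaier, M. Kn\"oller and R. Mandel, \emph{Inverse medium scattering for a nonlinear Helmholtz equation}, arXiv:2202.05533.

\bibitem{G} S. Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. \textbf{328} (2004), 1--25.

\bibitem{HPS} B. Harrach, V. Pohjola and M. Salo, \emph{Dimension bounds in monotonicity methods for the Helmholtz equation}, arXiv:1901.08495.

\bibitem{J} E. Jalade, \emph{Inverse problem for a nonlinear Helmholtz equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{21} (2004), 517--531.

\bibitem{JK} D. Jerison and C. E. Kenig, \emph{Unique continuation and absence of positive eigenvalues for Schr\"odinger operators}, Ann. of Math. \textbf{121} (1985), 463--494.

\bibitem{Ka} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. \textbf{12} (1959), 403--425.

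\bibitem{Kr} M. A. Krasnosel'skii, \emph{Topological methods in the theory of nonlinear integral equations}, Pergamon Press, Oxford, 1964.

\bibitem{MSY} R. Mandel, D. Scheider and T. Ye\c{s}il, \emph{Dual variational methods for a nonlinear Helmholtz equation with sign-changing nonlinearity}, arXiv:2011.07808.

\bibitem{Mi} P. S. Milojevi\'c, \emph{Solvability and the number of solutions of Hammerstein equations}, Electron. J. Differential Equations \textbf{2004}, No. 54, 1--25.

\bibitem{Ra} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, New York, 1978.

\bibitem{V} G. Vainikko, \emph{Fast solvers of the Lippmann--Schwinger equation}, in: Direct and inverse problems of mathematical physics, Kluwer, Dordrecht, 2000, 423--440.

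\end{thebibliography}

\end{document}
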